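# A short proof of local well-posedness for the U(1)-symmetric Einstein vacuum equations in elliptic gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Touati's local well-posedness theorem for the Einstein vacuum equations with a translation Killing field, in elliptic gauge, for data small in $W^{1,4}$ and arbitrarily large in $H^3$. The metric is solved for at each fixed time as a smooth function of the wave map and its momentum. One evolution equation remains, and a standard contraction solves it. The gauge condition, the conservation laws and the remaining Einstein equations then follow from two exact identities.

## 1. Introduction

### Setting

Let $u=(\varphi,\omega)$ take values in $\mathbb R^2$ with the metric $h=2\,d\varphi^2+\frac12e^{-4\varphi}d\omega^2$. Its Christoffel form is $\Gamma_u(X,X)=\big(\tfrac12e^{-4\varphi}(X^\omega)^2,\,-4X^\varphi X^\omega\big)$. The vacuum equations with a translation Killing field reduce [11] to

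$$\Box_gu+g^{\mu\nu}\Gamma_u(\partial_\mu u,\partial_\nu u)=0,\qquad \operatorname{Ric}(g)=u^*h \tag{1}$$

on $[0,T]\times\mathbb R^2$. We consider metrics

$$g=-N^2dt^2+\bar g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad \bar g_{ij}=e^{2\gamma}\delta_{ij},\quad N>0. \tag{2}$$

Put $e_0=\partial_t-\beta\cdot\nabla$ and $n=Ne^{-2\gamma}$. The symbols $\nabla$, $\operatorname{div}$, $\Delta$, $|\cdot|$ are Euclidean. The second fundamental form $K=-\frac1{2N}\mathcal L_{e_0}\bar g$ equals $H+\frac12\tau\bar g$, where

$$2nH=L\beta,\qquad N\tau=\operatorname{div}\beta-2e_0\gamma,\qquad (L\beta)_{ij}=\partial_i\beta^j+\partial_j\beta^i-\delta_{ij}\operatorname{div}\beta. \tag{3}$$

The metric is in *elliptic gauge* if it has the form (2) and $\tau=0$. Define the momentum $p=n^{-1}e_0u$, which is $(\mathring\varphi,\mathring\omega)$ in [12], and

$$J_j=h_u(p,\partial_ju),\quad a=h_u(p,p),\quad b=h_u(\partial_iu,\partial_iu),\quad V=e^{-2\gamma}(|H|^2+a). \tag{4}$$

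*Admissible free data* are pairs $U_0=(u_0,p_0)\in H^3\times H^2$, compactly supported in $B_R$, with $\int J\,dx=0$.

Let $\ell=\chi(|x|)\ln|x|$, where $0\le\chi\le1$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The weighted norms are $\|f\|_{H^k_\delta}=\sum_{|I|\le k}\|\langle x\rangle^{\delta+|I|}\partial^If\|_{L^2}$.

**Theorem 1.** *Let $-1<\delta<0$ and $R>0$. There is $\varepsilon_0=\varepsilon_0(\delta,R)>0$, and for each $C_{high}$ there are $T,C_h>0$ depending only on $(C_{high},\delta,R)$, with the following property. If admissible free data satisfy*

$$\|\nabla u_0\|_{L^4}+\|p_0\|_{L^4}\le\varepsilon_0,\qquad \|\nabla u_0\|_{H^2}+\|p_0\|_{H^2}\le C_{high},$$

*then (1) has a solution in elliptic gauge on $[0,T]\times\mathbb R^2$, with $(u,p)|_{t=0}=U_0$, such that:*

**(a)** *$u$ is supported in the causal future of $\{0\}\times B_R$.*

**(b)** *$\gamma=-\alpha\ell+\tilde\gamma$ and $N=1+N_a(t)\ell+\tilde N$, where $\alpha\ge0$ is constant and $N_a\ge0$. Initially $\alpha+\|\tilde\gamma(0)\|_{H^2_\delta}\le|\delta|/12$.*

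**(c)** *For all $t\in[0,T]$,*

$$\|\nabla u\|_{H^2}+\|\partial_tu\|_{H^2}+\|\partial_t^2u\|_{H^1}\le C_h,$$

$$\alpha+\sum_{j=0}^2\Big(|\partial_t^jN_a|+\|\partial_t^j(\tilde\gamma,\tilde N,\beta)\|_{H^{4-j}_\delta}\Big)\le C_h.$$

**(d)** *For all $t\in[0,T]$, $\int J\,dx=0$ and $\int(V+b)\,dx=4\pi\alpha$.*

*It is the only solution in elliptic gauge with these data that satisfies (a), (b), and (c) with some finite constant. Uniqueness persists if the weight of $\beta$ in (c) is lowered to any $\delta'\in(-1,\delta]$.*

This is the main theorem of Touati [12, Theorem 3.1]. Three comments relate the two statements.

- In [12], $\beta$ is bounded with the weaker weight $\delta'=\delta-\varepsilon$. We have no such loss.
- The second law in (d) is printed in [12] as $\int2(V+b)\,dx=4\alpha$. A factor $2\pi$ is missing there.
- The initial bound in (b) says that $\gamma(0)$ is the small solution of the Hamiltonian constraint, which is the one used in [12]. Remark 6 shows that the constraint can also have a large solution.

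### Previous work

Huneau and Luk [7] proved the polarized case, allowing null dust, for $H^4$ data small in $W^{1,\infty}$. They built on Huneau's study of the constraints [6]. Touati [12] extended their method to prove the theorem above, which is used in [8] to construct high-frequency spacetimes. I know of no other proof.

These proofs avoid the elliptic equations for $H$ and $\gamma$, because an iteration does not preserve the conservation laws (d). They use a transport equation for $H$ and a wave equation for $\gamma$ instead. In [12] this leads to an iteration in seven unknowns, with twenty inductive estimates and a hierarchy of five constants. Convergence is referred to [7]. A further energy argument propagates the gauge, and a final elliptic argument gives the stated regularity.

On compact surfaces, Choquet-Bruhat and Moncrief [3, 4] treat the metric as a nonlocal function of the wave map and of the Teichmüller parameters. They also use the Bianchi identity to show that the remaining error is transverse and traceless [4, Lemma 2]. We borrow both ideas. The scheme of boundedness in a high norm and contraction in a low norm is classical [9].

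### What is new

The contribution is the proof, which rests on three observations.

1. **The conservation laws need not hold during the iteration.** We let $\alpha$ depend on time, and we subtract a bump function from $J$ to make its mean zero.
2. **Small and large norms separate.** The metric is a smooth function of $(u,p)$ on a small ball of $W^{1,4}\times L^4$. Its higher regularity needs no further smallness. The equation for $(u,p)$ contains no time derivative of the metric. So no hierarchy of estimates arises.
3. **The errors decouple exactly.** Even with $\tau\ne0$, the Bianchi identity gives a linear ODE for $\int J$, a Cauchy–Riemann system for the trace-free error, and $(\Delta-V)(N\tau)=0$. The operator $\Delta-V$ is the one already inverted to find the lapse.

Section 7, which is not needed for Theorem 1, derives the $H^2$ continuation criterion of [12] from the same estimates.

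We use no lemma from [7] or [12]. The outside inputs to Theorem 1 are Sobolev inequalities, McOwen's theorem on the flat Laplacian, existence and finite speed of propagation for linear wave equations, and the textbook $2+1$ decomposition.

## 2. Function spaces

We index weighted spaces by decay rate: $X^k_\lambda=H^k_{\lambda-1}$. Thus $X^0_1=L^2$, $X^0_\lambda\subset L^1$ for $\lambda>2$, and $\nabla$ maps $X^{k+1}_\lambda$ to $X^k_{\lambda+1}$. Set

$$s=1+\delta,\qquad \eta=|\delta|/3,\qquad Y^k=\mathbb R\ell\oplus X^k_s,\qquad \|{-\alpha\ell}+\tilde\gamma\|_{Y^k}=|\alpha|+\|\tilde\gamma\|_{X^k_s}.$$

Note that $s=1-3\eta$ and $\mathbb R\oplus Y^k\subset X^k_{-\eta}$.

Bold letters denote time-dependent spaces. For $k\ge2$,

$$\mathbf X^k_\lambda=\bigcap_{j=0}^2C^j([0,T];X_\lambda^{k-j}),$$

and $\mathbf Y^k$, $\mathbf H^k$ are defined likewise.

**Products.** By scaling,

$$\|f\|^2_{X^k_\lambda}\simeq\|f\|^2_{H^k(B_2)}+\sum_{j\ge0}4^{j\lambda}\|f(2^j\cdot)\|^2_{H^k(\{1<|x|<4\})}.$$

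The unweighted Sobolev inequalities therefore give $|f|\lesssim\langle x\rangle^{-\lambda}\|f\|_{X^2_\lambda}$ and

$$X^k_\lambda\cdot X^l_\mu\subset X^m_{\lambda+\mu}\qquad\text{if } 0\le m\le\min(k,l),\quad k+l\ge m+2. \tag{5}$$

By the Leibniz rule, $\mathbf X^k_\lambda\cdot\mathbf X^k_\mu\subset\mathbf X^k_{\lambda+\mu}$, with constants independent of $T$. In particular $X^k_0$ and $\mathbf X^k_0$ are Banach algebras for $k\ge2$, as are $H^k$ and $\mathbf H^k$.

**Exponentials.** Write $e^{-2\gamma}=e^{2\alpha\ell}e^{-2\tilde\gamma}$. For $|\alpha|<\eta/3$, the first factor is a smooth function of $\alpha$ with values in each $X^k_{-\eta}$, and its derivatives are bounded. The second factor is a convergent power series in the algebra $\mathbb R\oplus X^k_0$.

So, for $k\ge2$ and $|\alpha|<\eta/3$, the map $\gamma\mapsto e^{-2\gamma}$ is smooth from $Y^k$ to $X^k_{-\eta}$. It and its derivatives are bounded on bounded sets. In the same way it maps bounded sets of $\mathbf Y^k$ with $|\alpha|<\eta/3$ to bounded sets of $\mathbf X^k_{-\eta}$.

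**The Laplacian.** McOwen's theorem [10], with interior regularity, states that for $0<\lambda<1$ and $k\ge0$, $\Delta$ is an isomorphism from $X^{k+2}_\lambda$ onto $\{f\in X^k_{\lambda+2}:\int f=0\}$. Since $\Delta\ell\in C_c^\infty$ and $\int\Delta\ell=2\pi$,

$$\Delta:Y^{k+2}\to X^k_{s+2}\ \text{ is an isomorphism.} \tag{6}$$

The coefficient of $\ell$ in $\Delta^{-1}f$ is $\frac1{2\pi}\int f$.

**Lemma 2.** *Let $S\in L^2$ be a symmetric trace-free tensor.*

1. *If $\operatorname{div}S\in L^1$, then $\int\operatorname{div}S=0$.*
2. *If $\operatorname{div}S=0$, then $S=0$.*
3. *If $S\in X^k_{s+1}$ with $k\ge1$, then $L\beta=S$ has exactly one solution tending to $0$ at infinity, and $\|\beta\|_{X^{k+1}_s}\lesssim\|S\|_{X^k_{s+1}}$.*

*Proof.* For (1), test against $1-\chi(|x|/r)$. The result is $O(\|S\|_{L^2(|x|>r)})$, which tends to $0$ as $r\to\infty$. For (2), the function $S_{11}-iS_{12}$ is entire and square integrable.

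For (3), note that $\operatorname{div}L=\Delta$. By (1) and (6), $\beta=\Delta^{-1}\operatorname{div}S$ lies in $X^{k+1}_s$. By (2), $L\beta=S$. The difference of two solutions is harmonic and tends to $0$, so it vanishes. ∎

## 3. The metric at a fixed time

Fix $\rho\ge R+1$; for Theorem 1 take $\rho=R+1$. Constants may depend on $\delta$ and $\rho$. Fix $\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$, and let

$$\mathcal O=\{\gamma\in Y^2:\|\gamma\|_{Y^2}\le\eta/4\}.$$

Given any $\sigma=(J,a,b)\in L^2$ supported in $\bar B_\rho$, put $P=\int J\,dx$ and consider

$$\operatorname{div}H=-J+\zeta P,\qquad \Delta\gamma=-\tfrac12(V+b),\qquad \Delta N=VN,\qquad L\beta=2nH. \tag{7}$$

Here $H$ is symmetric and trace-free, $V=e^{-2\gamma}(|H|^2+a)$ and $n=Ne^{-2\gamma}$. The system is triangular: it can be solved from left to right.

**Proposition 3.** *There is $r_1>0$ such that, for $\|\sigma\|_{L^2}<r_1$, system (7) has exactly one solution with $H\in L^2$, $\gamma\in\mathcal O$, $N-1\in Y^2$ and $\beta\to0$ at infinity. Moreover:*

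**(i)** *The map $\sigma\mapsto(H,\gamma,N-1,\beta)\in X^1_{2-\eta}\times Y^2\times Y^2\times X^2_s$ is smooth, vanishes at $0$, and has bounded first and second derivatives. The function $\gamma$ lies in the interior of $\mathcal O$, and $\Delta-V$ is injective on $Y^2$.*

**(ii)** *If $a,b\ge0$, then $\alpha\ge0$, $N_a\ge0$ and $N\ge\frac12$.*

**(iii)** *If a curve $\sigma(t)$ in this ball belongs to $\mathbf H^2$, then*

$$H\in\mathbf X^3_{2-\eta},\qquad \gamma,\,N-1\in\mathbf Y^4,\qquad\beta\in\mathbf X^4_s, \tag{8}$$

*with norms bounded in terms of $\|\sigma\|_{\mathbf H^2}$, which need not be small.*

*Proof.* The source $\zeta P-J$ has compact support and mean zero. McOwen's theorem with $\lambda=1-\eta$ gives a solution $H=L\Delta^{-1}(\zeta P-J)$, linear in $J$, with

$$\|H\|_{X^{k+1}_{2-\eta}}\lesssim\|J\|_{H^k}\qquad(k\ge0). \tag{9}$$

It is unique by Lemma 2. By (5), $q=|H|^2+a\in X^0_{4-2\eta}$ depends smoothly on $\sigma$ and has norm $O(\|\sigma\|_{L^2})$. Since $4-4\eta\ge s+2$, the product of $q$ with up to two factors from $X^2_{-\eta}$ lies in $X^0_{s+2}$.

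Hence the smooth map

$$\gamma\mapsto-\tfrac12\Delta^{-1}(e^{-2\gamma}q+b)\in Y^2$$

and its derivative in $\gamma$ are $O(\|\sigma\|_{L^2})$ on $\mathcal O$. For small $r_1$ it is a contraction of $\mathcal O$ into its interior. The fixed point is smooth in $\sigma$ by the implicit function theorem.

Likewise, multiplication by $V$ has norm $O(\|\sigma\|_{L^2})$ from $\mathbb R\oplus Y^2$ to $X^0_{s+2}$. By (6), $\Delta-V:Y^2\to X^0_{s+2}$ is invertible, and $N=1+(\Delta-V)^{-1}V$.

Finally $nH\in X^1_{2-3\eta}=X^1_{s+1}$, so Lemma 2 gives $\beta$. All these maps are smooth. After decreasing $r_1$, their first two derivatives are bounded, by continuity at $0$. This proves existence, uniqueness and (i).

For (ii), we have $4\pi\alpha=\int(V+b)\ge0$. Also $2\pi N_a=\int VN$, that is,

$$\Big(2\pi-\int V\ell\Big)N_a=\int V(1+\tilde N).$$

For small $r_1$ we have $\int V\ell<2\pi$ and $|\tilde N|\le\frac12$. So $N_a\ge0$ and $N\ge\frac12$.

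For (iii), the chain rule and (i) give $\gamma,N-1\in C^2([0,T];Y^2)\subset\mathbf Y^2$. By (9), $H\in\mathbf X^3_{2-\eta}$. The product rule then gives $V+b,\ VN\in\mathbf X^2_{s+2}$, so $\gamma,N-1\in\mathbf Y^4$ by (6). Therefore $nH\in\mathbf X^3_{s+1}$, and $\beta\in\mathbf X^4_s$ by Lemma 2. Each step takes bounded sets to bounded sets. ∎

## 4. The evolution equation

Write $U=(u,p)$, $\mathcal H^k=H^{k+1}\times H^k$ and

$$[U]=\|\nabla u\|_{L^4}+\|p\|_{L^4}\lesssim\|U\|_{\mathcal H^1}.$$

Let $\mathcal U$ be the convex set of $U\in W^{1,4}\times L^4$ supported in $\bar B_\rho$ with $[U]<r$. On $\mathcal U$ we have $\|u\|_{L^\infty}\lesssim[U]$. So (4) defines a smooth map $U\mapsto\sigma(U)\in L^2$ with bounded derivative, and $\|\sigma(U)\|_{L^2}\lesssim[U]^2$.

For small $r$, Proposition 3 thus assigns coefficients $(n,N,\beta)$ to each $U\in\mathcal U$. Only their values near $\bar B_\rho$ matter in this section. Fix $\theta\in C_c^\infty$ equal to $1$ near $\bar B_\rho$, and set

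$$c(U)=c_0+\theta\,\big((n,N,\beta)-c_0\big),\qquad c_0=(1,1,0).$$

We keep the names $n,N,\beta$ for the components of $c$, and write $\|c\|_{(k)}$ for the norm in $\mathbb R^4\oplus H^k$.

Fix $r=r(\delta,\rho)$ so small that $|c(U)-c_0|\le\frac14$ pointwise. By Proposition 3(i), $c:\mathcal U\to\mathbb R^4\oplus H^2$ is smooth. By (i), and by (iii) applied to constant curves,

$$\|c(U)-c(U')\|_{(2)}\lesssim\|U-U'\|_{\mathcal H^1},\qquad\|c(U)\|_{(4)}\le C(\|U\|_{\mathcal H^2}). \tag{10}$$

**The threshold in Theorem 1 is $\varepsilon_0=r/2$.** It has been chosen with no reference to $C_{high}$.

For any metric (2), whatever its mean curvature,

$$Ne^{2\gamma}\Box_gu=-\partial_tp+\partial_i(\beta^ip+N\partial_iu).$$

So the wave map equation in (1), together with the definition of $p$, reads $\partial_tU=A_cU+Q_c(U)$, where

$$A_cU=\big(\beta\cdot\nabla u+np,\ \partial_i(\beta^ip+N\partial_iu)\big),\qquad Q_c(U)=\big(0,\ N\Gamma_u(\partial_iu,\partial_iu)-n\Gamma_u(p,p)\big).$$

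Both expressions are linear in $c$. By the unweighted form of (5), for $k=1,2$ the following maps are smooth, and they and their derivatives are bounded on bounded sets:

$$(\mathbb R^4\oplus H^2)\times\mathcal H^k\ni(c,U)\longmapsto A_cU,\ Q_c(U)\in\mathcal H^{k-1}. \tag{11}$$

Since $H^2\cdot H^k\subset H^k$ for $k=1,2$, on bounded sets of $(\mathbb R^4\oplus H^2)\times\mathcal H^2$ we also have

$$\|Q_c(U)\|_{\mathcal H^2}\le C,\qquad\|Q_c(U)-Q_{c'}(U')\|_{\mathcal H^1}\le C\big(\|c-c'\|_{(2)}+\|U-U'\|_{\mathcal H^1}\big). \tag{12}$$

The equation we solve is

$$\partial_tU=A_{c(U)}U+Q_{c(U)}(U),\qquad U(0)=U_0. \tag{13}$$

We need one standard linear estimate.

**Lemma 4.** *Suppose $|c-c_0|\le\frac14$, $c-c_0\in L^\infty_tH^4$ and $\partial_tc\in L^\infty_{t,x}$ on $[0,T]\times\mathbb R^2$. Put $\kappa(t)=\|c\|_{(3)}+\|\partial_tc\|_{L^\infty}$. Let $k\in\{1,2\}$, $W_0\in\mathcal H^k$ and $f\in L^1_t\mathcal H^k$. Then $\partial_tW=A_cW+f$, $W(0)=W_0$ has a unique solution in $C_t\mathcal H^k$, and*

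$$\|W(t)\|_{\mathcal H^k}\le C_0\Big(\|W_0\|_{\mathcal H^k}+\int_0^t\big(\kappa\|W\|_{\mathcal H^k}+\|f\|_{\mathcal H^k}\big)\,dt'\Big) \tag{14}$$

*with an absolute constant $C_0\ge1$. If $W_0$ and $f$ are supported in a cone $\{|x|\le R'+2t\}$, so is $W$.*

*Proof.* For a solution $W=(u,p)\in L^\infty_t\mathcal H^1$, differentiate

$$\mathcal E^2=\int\big(|u|^2+N|\nabla u|^2+n|p|^2\big)\,dx\simeq\|W\|^2_{\mathcal H^0}.$$

The terms $\int N\partial_iu\cdot\partial_i(np)$ and $\int np\cdot\partial_i(N\partial_iu)$ cancel. Integrating the transport terms by parts gives $\mathcal E'\lesssim\kappa\mathcal E+\|f\|_{\mathcal H^0}$. This proves uniqueness.

For $|I|\le k\le3$, the Leibniz rule and the product law give

$$\|[\partial^I,c]v\|_{H^1}\lesssim\|\nabla c\|_{H^{\max(k,2)}}\|v\|_{H^k}.$$

Hence $\|[\partial^I,A_c]W\|_{\mathcal H^0}\lesssim\|\nabla c\|_{H^{\max(k,2)}}\|W\|_{\mathcal H^k}$. Applying the energy inequality to $\partial^IW$ proves (14) for solutions in $L^\infty_t\mathcal H^{k+1}$. It also proves the case $k=3$, with $\|c\|_{(4)}$ in $\kappa$.

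For existence, first let $W_0$ and $f$ be smooth and compactly supported, and mollify $c$ in $(t,x)$. Eliminating $p$ gives a linear wave equation with smooth coefficients. Its propagation speed is at most $|\beta|+\sqrt{nN}\le\frac32$. By the case $k=3$, its solutions are bounded in $L^\infty_t\mathcal H^3\cap\operatorname{Lip}_t\mathcal H^2$, uniformly in the mollification. A weak-* limit solves the problem with coefficients $c$. General $W_0$ and $f$ follow by density, using (14) and Gronwall's lemma. The support property passes to both limits. ∎

**Proposition 5.** *Let $U_0$ be supported in $\bar B_{R'}$ with $R'\le\rho-1$, and suppose $[U_0]\le r/2$ and $\|U_0\|_{\mathcal H^2}\le M_0$. There is $T=T(M_0)\in(0,\frac12]$ such that (13) has a solution $U\in C([0,T];\mathcal H^2)$ with values in $\mathcal U$, supported in $\{|x|\le R'+2t\}$, with $\|U\|_{\mathcal H^2}\le2C_0M_0$.*

*On any time interval, (13) has at most one $\mathcal U$-valued solution in $L^\infty_t\mathcal H^2\cap C_t\mathcal H^1$.*

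*Proof.* Let $M=2C_0M_0$. By (11), choose $M'$ such that

$$\|A_{c(U)}W+Q_{c(U)}(U)\|_{\mathcal H^1}\le M'$$

whenever $U\in\mathcal U$ and $\|U\|_{\mathcal H^2},\|W\|_{\mathcal H^2}\le M$. Let $\mathcal B$ be the set of curves supported in the cone with

$$U(0)=U_0,\qquad\|U(t)\|_{\mathcal H^2}\le M,\qquad\|U(t)-U(t')\|_{\mathcal H^1}\le M'|t-t'|.$$

It is nonempty, and by weak compactness it is complete in the norm of $C([0,T];\mathcal H^1)$. For small $T$ its elements take values in $\mathcal U$, because $[U(t)]\le r/2+CM'T$.

For $U\in\mathcal B$, (10) shows that $c=c(U)$ satisfies the hypotheses of Lemma 4, with $\kappa\le C(M,M')$. Let $W=\Phi(U)$ solve

$$\partial_tW=A_cW+Q_c(U),\qquad W(0)=U_0.$$

By (12), (14) and Gronwall's lemma,

$$\|W(t)\|_{\mathcal H^2}\le C_0\big(M_0+C(M)T\big)e^{C(M,M')T}\le M$$

for small $T$. Then $\|\partial_tW\|_{\mathcal H^1}\le M'$, so $\Phi$ maps $\mathcal B$ to itself.

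For $U,U'\in\mathcal B$ and $c'=c(U')$, the difference $D=\Phi(U)-\Phi(U')$ satisfies $D(0)=0$ and

$$\partial_tD=A_cD+A_{c-c'}\Phi(U')+Q_c(U)-Q_{c'}(U').$$

By (10)–(12) and (14) with $k=1$,

$$\|D(t)\|_{\mathcal H^1}\le C(M,M')\int_0^t\|U-U'\|_{\mathcal H^1}\,dt'. \tag{15}$$

So $\Phi$ is a contraction for small $T$. Its fixed point lies in $C_t\mathcal H^2$ by Lemma 4.

Any solution in the uniqueness class is Lipschitz in $\mathcal H^1$ by (11). So (15) applies to two such solutions, with $D=U-U'$, and Gronwall's lemma gives $U=U'$. ∎

**Regularity.** Let $U\in C_t\mathcal H^2$ be a $\mathcal U$-valued solution of (13). By (11) with $k=2$, $U\in C^1_t\mathcal H^1$. Hence $c(U)\in C^1_t(\mathbb R^4\oplus H^2)$. By (11) with $k=1$, $U\in C^2_t\mathcal H^0$.

Thus $u$, $\nabla u$ and $p$ belong to the algebra $\mathbf H^2$, and so does $\sigma(U)$. Proposition 3(iii) now gives (8). All these norms are bounded in terms of $\sup_t\|U\|_{\mathcal H^2}$.

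## 5. Recovering the Einstein equations

Take data as in Theorem 1. By Poincaré's inequality, $\|U_0\|_{\mathcal H^2}\lesssim C_{high}$. Let $U$ be given by Proposition 5. Define $g$ by (2), using the solution of (7) with source $\sigma(U(t))$, without the cutoff $\theta$.

By construction $u$ is a wave map for $g$. By (3) and (7), $H$ is the trace-free part of $K$. We know that $P(0)=0$. We do not yet know that $P=0$, that $\tau=0$, or that $\alpha$ is constant.

### The error tensor

Let $\nu=e_0/N$, and let $\bar D$ and $\bar R$ be the connection and scalar curvature of $\bar g$. On spatial tensors, $\mathcal L_{e_0}=\partial_t-\mathcal L_\beta$. The Gauss, Codazzi and Ricci equations are [2, Chapter VI], [5]:

$$\begin{aligned}
2\operatorname{Ein}(\nu,\nu)&=\bar R+\tau^2-|K|_{\bar g}^2,\\
\operatorname{Ric}(\nu,\partial_j)&=\partial_j\tau-\bar D^iK_{ij},\\
\operatorname{Ric}(\nu,\nu)&=\nu\tau-|K|^2_{\bar g}+N^{-1}\Delta_{\bar g}N,\\
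\operatorname{Ric}_{ij}&=\tfrac12\bar R\bar g_{ij}+\tau K_{ij}-2K_{il}K^l{}_j-N^{-1}(\mathcal L_{e_0}K_{ij}+\bar D_i\bar D_jN).
\end{aligned}$$

Here $\bar R=-2e^{-2\gamma}\Delta\gamma$ and $|K|^2_{\bar g}=e^{-4\gamma}|H|^2+\frac12\tau^2$. On symmetric trace-free tensors the $\bar g$-divergence is $e^{-2\gamma}\operatorname{div}$.

Set $S=\operatorname{Ric}(g)-u^*h$ and $E=S-\frac12(\operatorname{tr}_gS)g$. Write $E_\perp=E(\nu,\nu)$, $m_j=E(\nu,\partial_j)$, and $\bar E$ for the spatial part of $E$. In dimension $2+1$ we have $\operatorname{tr}_{\bar g}\bar E=S(\nu,\nu)$. Since $\nu u=e^{-2\gamma}p$, every metric of the form (2) satisfies

$$\begin{aligned}
E_\perp&=\tfrac14\tau^2-e^{-2\gamma}\big(\Delta\gamma+\tfrac12(V+b)\big),\\
m&=\tfrac12d\tau-e^{-2\gamma}(\operatorname{div}H+J),\\
N\operatorname{tr}_{\bar g}\bar E&=e_0\tau-\tfrac12N\tau^2+e^{-2\gamma}(\Delta N-VN),
\end{aligned} \tag{16}$$

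where $d$ is the spatial differential. For our metric, (7) reduces this to

$$E_\perp=\tfrac14\tau^2,\qquad m=\tfrac12d\tau-e^{-2\gamma}\zeta P,\qquad N\bar E=F+\big(\tfrac12e_0\tau-\tfrac14N\tau^2\big)\bar g, \tag{17}$$

with $F$ symmetric and trace-free.

We need to know only that $F$ is square integrable. In the formula for $\operatorname{Ric}_{ij}$, the square of $H$ is pure trace and the terms $\tau H$ cancel. So $-F$ is the trace-free part of

$$\mathcal L_{e_0}H_{ij}+\bar D_i\bar D_jN+N\,h_u(\partial_iu,\partial_ju).$$

By (5) and (8), each of $\partial_tH$, $\beta\nabla H$, $H\nabla\beta$, $\nabla^2N$ and $\nabla\gamma\nabla N$ lies in $C_tX^0_{2-2\eta}\subset C_tL^2$. The last term is continuous and compactly supported. Hence $F\in C_tL^2$.

### The Bianchi identity

By (8), $g$ is $C^2$ in spacetime. The contracted Bianchi identity therefore holds in distributions, by smooth approximation. The stress-energy tensor of the wave map $u\in C^1\cap H^2_{loc}$ is divergence free. Thus $\operatorname{div}_gE=0$.

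The tangential and normal parts of this equation are the usual momentum and energy balance laws [5]:

$$(\mathcal L_{e_0}-N\tau)m_j=\bar D^i(N\bar E_{ij})+E_\perp\partial_jN, \tag{18}$$

$$(e_0-N\tau)E_\perp=N^{-1}\bar D^i(N^2m_i)+NK^{ij}\bar E_{ij}. \tag{19}$$

**Step 1: $P=0$ and $F=0$.** Insert (17) into (18). Since $\mathcal L_{e_0}d\tau=d(e_0\tau)$, the terms on the left that do not contain $P$ are

$$\tfrac12d(e_0\tau)-\tfrac12N\tau\,d\tau.$$

The terms on the right that do not contain $F$ are

$$\tfrac12d(e_0\tau)-\tfrac14d(N\tau^2)+\tfrac14\tau^2dN.$$

These two expressions are equal. What remains is $\operatorname{div}F=-e^{2\gamma}(\mathcal L_{e_0}-N\tau)(e^{-2\gamma}\zeta P)$. By (3), this is

$$\partial_iF_{ij}=-\zeta P_j'+\operatorname{div}(\zeta\beta)P_j+\zeta\,(\partial_j\beta^i)P_i. \tag{20}$$

Both sides are continuous in $t$ as distributions on $\mathbb R^2$, so (20) holds at each time. Integrating in $x$ and using Lemma 2(1) gives

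$$P_j'=\Big(\int\zeta\,\partial_j\beta^i\,dx\Big)P_i.$$

Since $P(0)=0$, we get $P\equiv0$. Then $\operatorname{div}F=0$, and $F=0$ by Lemma 2(2).

**Step 2: $\tau=0$ and $\alpha'=0$.** Now (19) reads

$$\tfrac12\tau e_0\tau-\tfrac14N\tau^3=\frac{e^{-2\gamma}}{2N}\operatorname{div}(N^2\nabla\tau)+\tfrac12\tau e_0\tau-\tfrac14N\tau^3.$$

Put $w=N\tau$. Since $\Delta N=VN$, we obtain

$$0=\operatorname{div}(N^2\nabla\tau)=N\Delta w-w\Delta N=N(\Delta-V)w.$$

By (3) and (8),

$$w=2\alpha'\ell+\big(\operatorname{div}\beta-2\partial_t\tilde\gamma+2\beta\cdot\nabla\gamma\big)\in\mathbb R\ell\oplus X^2_s=Y^2.$$

But $\Delta-V$ is injective on $Y^2$. So $w=0$, which gives both $\tau=0$ and $\alpha'=0$.

### Conclusion of the existence proof

By (17), $E=0$. Since $\operatorname{tr}_gE=-\frac12\operatorname{tr}_gS$, also $S=0$. So $(g,u)$ solves (1) in elliptic gauge.

Statement (b) follows from Proposition 3 and Step 2. Statement (c) is the regularity proved at the end of Section 4, because $X^k_s=H^k_\delta$. Statement (d) consists of $P=0$ and the integral of the equation for $\gamma$.

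Finally, $u$ is compactly supported, $g$ is $C^2$, and $|\Box_gu|\le C|\partial u|$ because $\partial u$ is bounded. The domain of dependence theorem for linear wave equations says that such a function is supported in the causal future of the support of its Cauchy data. This is (a).

## 6. Uniqueness

Let $(g',u')$ be a solution in the uniqueness class of Theorem 1. Here primes label the second solution. By (c), $g'$ is continuous, $\gamma'\in C_tY^2$, and locally in space $U'\in L^\infty_t\mathcal H^2\cap C_t\mathcal H^1$.

At each time $\beta'\to0$ at infinity and $\nabla\beta'\in L^2$, since $\delta'>-1$. By (b), $e^{2\gamma'}/N'$ is bounded, so $H'\in L^2$.

Apply (16) with $E=0$ and $\tau=0$. It gives $\operatorname{div}H'=-J'$, so $\int J'=0$ by Lemma 2(1). Together with the other two lines of (16) and with (3), this shows that $g'$ solves (7) with source $\sigma(U')$. By the uniqueness in Proposition 3:

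> If $U'(t)\in\mathcal U$ and $\gamma'(t)\in\mathcal O$, then $g'(t)$ is the metric that Proposition 3 assigns to $U'(t)$.

By (b), this applies at $t=0$. So $(g',U')=(g,U)$ at $t=0$.

Let $[0,t_0]$ be the largest interval on which the two agree, and suppose $t_0<T$. On this interval $[U']<r$, $\gamma'$ is interior to $\mathcal O$, and the coordinate light speed of $g'$ on $\bar B_\rho$ is at most $\frac32$.

By continuity, on a slightly longer interval the first two properties persist and the speed stays below $2$. By (a), $U'$ is then supported in $\{|x|\le R+2t\}\subset\bar B_\rho$. So on that interval $U'$ is a $\mathcal U$-valued solution of (13). Proposition 5 gives $U'=U$ there, and hence $g'=g$. This contradicts the choice of $t_0$ and completes the proof of Theorem 1. ∎

**Remark 6.** The free data alone do not determine $\gamma(0)$. Let $R>3$, and let $f\in C_c^\infty(\{2<|x|<3\})$ be radial with $\int f^2=2\pi$. Then $\psi=\frac1{2\pi}\ln|\cdot|*f^2$ satisfies $\psi\ge\ln2$ everywhere and $\psi=\ln|x|$ for $|x|\ge3$.

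Take $u_0=0$ and $p_0=(\sqrt A\,fe^{-A\psi},0)$. These data tend to $0$ in every Sobolev norm as $A\to\infty$. Yet $H=0$, $\gamma=-A\psi$ solves the constraints, with $\alpha=A$. So a selection such as the one in (b) is needed.

## 7. The continuation criterion

Touati also proves an $H^2$ continuation criterion [12, Theorem 3.2], using a modified third-order energy adapted to wave maps. The ordinary estimate (14) suffices, together with the Brezis–Gallouët inequality [1] on $\mathbb R^2$:

$$\|f\|_{L^\infty}\lesssim(1+\|f\|_{H^1})\sqrt{\log(e+\|f\|_{H^2})}.$$

The threshold below depends on an upper bound $T_1$ for the time, because the support grows. This dependence is not displayed in [12], whose proof also reapplies the local theorem, with its radius-dependent threshold, at the final time.

**Theorem 7.** *Let $T_1>0$, and let $\varepsilon_0$ be small depending only on $\delta,R,T_1$. Suppose the solution of Theorem 1 has been continued to $[0,T^*)$, with $T^*\le T_1$, and satisfies (a)–(c) with finite constants on compact subintervals. If*

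$$\sup_{[0,T^*)}\|\partial u\|_{H^1}<\infty\qquad\text{and}\qquad\sup_{[0,T^*)}\|\partial u\|_{L^4}\le\varepsilon_0,$$

*then it extends beyond $T^*$.*

*Proof.* Take $\rho=R+2T_1+1$. Let $[0,T_*)\subset[0,T^*)$ be the largest interval on which (13) has a $\mathcal U$-valued solution $U\in C_t\mathcal H^2$ supported in $\{|x|\le R+2t\}$. By Sections 5 and 6, it agrees with the given solution.

We have $p=n^{-1}(\partial_tu-\beta\cdot\nabla u)$, $\|c\|_{(2)}\lesssim1$ and $|c-c_0|\le\frac14$. So on $[0,T_*)$ we get $[U]\le C\varepsilon_0\le r/2$, and $\|U\|_{\mathcal H^1}$ is bounded. By (11), so is $\|\partial_tU\|_{\mathcal H^0}$. Let constants now depend on these bounds, and put

$$y=\|U\|_{\mathcal H^2},\qquad\Lambda=1+\|(\nabla u,p)\|_{L^\infty}\lesssim\sqrt{\log(e+y)}.$$

Hölder's inequality and the estimate $\|vw\|_{H^k}\lesssim\|v\|_{L^\infty}\|w\|_{H^k}+\|v\|_{H^k}\|w\|_{L^\infty}$ give

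$$\|\sigma\|_{H^1}+\|\partial_t\sigma\|_{L^2}\lesssim\Lambda,\qquad\|Q_c(U)\|_{\mathcal H^2}\lesssim\Lambda y.$$

By Proposition 3(i), $\|\partial_tc\|_{L^\infty}\lesssim\Lambda$. By (9) and (5),

$$\|H\|_{X^2_{2-\eta}}\lesssim\Lambda,\qquad\big\||H|^2\big\|_{X^1_{4-2\eta}}\lesssim\|H\|_{X^1_{2-\eta}}\|H\|_{X^2_{2-\eta}}\lesssim\Lambda.$$

The factors $N$ and $e^{-2\gamma}$ are bounded in $X^2_{-\eta}$. So (6), (7) and Lemma 2 give

$$\|\gamma\|_{Y^3}+\|N-1\|_{Y^3}+\|\beta\|_{X^3_s}\lesssim\Lambda.$$

Since $\nabla n=e^{-2\gamma}(\nabla N-2N\nabla\gamma)$, it follows that $\kappa\lesssim\Lambda$. Now (14) yields

$$y(t)\le C+C\int_0^ty\sqrt{\log(e+y)}\,dt'.$$

Because $\int^\infty dy/(y\sqrt{\log y})=\infty$, $y$ is bounded on $[0,T_*)$.

Proposition 5, applied at a time close to $T_*$, extends $U$ beyond $T_*$. Hence $T_*=T^*$, and by Section 5 the extension solves (1) in elliptic gauge. ∎

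## References

[1] H. Brezis and T. Gallouët, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.

[2] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press, 2009.

[3] Y. Choquet-Bruhat and V. Moncrief, *Existence theorem for solutions of Einstein's equations with 1 parameter spacelike isometry groups*, Proc. Sympos. Pure Math. 59, 67–80.

[4] Y. Choquet-Bruhat and V. Moncrief, *Future global in time Einsteinian spacetimes with U(1) isometry group*, Ann. Henri Poincaré 2 (2001); arXiv:gr-qc/0112049.

[5] E. Gourgoulhon, *3+1 Formalism in General Relativity*, Lecture Notes in Physics 846, Springer, 2012; arXiv:gr-qc/0703035.

[6] C. Huneau, *Constraint equations for 3+1 vacuum Einstein equations with a translational space-like Killing field in the asymptotically flat case*, Ann. Henri Poincaré 17 (2016).

[7] C. Huneau and J. Luk, *Einstein equations under polarized U(1) symmetry in an elliptic gauge*, Comm. Math. Phys. 361 (2018); arXiv:1706.09499.

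[8] C. Huneau and J. Luk, *High-frequency backreaction for the Einstein equations under U(1) symmetry: from Einstein–dust to Einstein–Vlasov*, arXiv:2506.21779.

[9] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975), 181–205.

[10] R. C. McOwen, *The behavior of the Laplacian on weighted Sobolev spaces*, Comm. Pure Appl. Math. 32 (1979), 783–795.

[11] V. Moncrief, *Reduction of Einstein's equations for vacuum space-times with spacelike U(1) isometry groups*, Ann. Physics 167 (1986), 118–142.

[12] A. Touati, *Einstein vacuum equations with U(1) symmetry in an elliptic gauge: local well-posedness and blow-up criterium*, arXiv:2101.09093.
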